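\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}[subsection]
\newtheorem{prp}[lma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bJ}{\mathbb J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\wM}{\widetilde M}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\inr}{\operatorname{int}}

\begin{document}
\title[Self intersections and the obstruction to embedding]
{Self intersections of codimension two spheres and the obstruction to embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An immersion $S^n\to\R^{n+2}$, $n\ge3$, is regularly homotopic to an embedding exactly when its framed cobordism class vanishes. We prove that the self intersection, together with the linking numbers of nearby loops, determines this class if and only if $n\ne3,17,25,33,\dots$. Adding a Seifert hypersurface of the double point set suffices in every dimension.

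For $n=3$ we compute the class in $\Z_{24}$ from a Brown invariant defined directly in 5-space. This settles a question of Ekholm. For $n=4k-1$ we express its complex $e$-invariant through Todd numbers of the multiple point manifolds and one linking number. For even $k$ this is the whole obstruction.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $n\ge3$. By Smale's theorem \cite{S}, the regular homotopy classes of immersions $S^n\to\R^{n+2}$ form the group $\pi_n(SO)$. Hughes and Melvin \cite{HM} showed that the classes of embeddings form the kernel of the $J$-homomorphism. The obstruction to removing the self intersection by regular homotopy therefore lies in the image of $J$. We ask whether it can be read off from the self intersection itself.

Ekholm \cite[Theorem 1]{E1} treated $n=3$. He identified the obstruction with a pair $(\lambda,\beta)\in\Z_3\oplus\Z_8$, where $\lambda$ is a linking number modulo 3 and $\beta$ is a Brown invariant. The definition of $\beta$ requires a preliminary regular homotopy into $\R^4$. Working in $\R^5$, he computed $\beta$ modulo 4 and left open whether all of $\beta$ can be found there. In \cite{E2} he extended the linking number to higher dimensions. For $n=4k-1$ it gives a regular homotopy invariant in $\Z_{2k+1}$, which in general is far too small to contain the image of $J$.

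Later formulas, due to Ekholm and Sz\H ucs \cite{ES} and extended to 3-manifolds in \cite{SST,Ju}, give the whole Smale invariant. They require a singular Seifert surface bounded by the entire immersion. For links of holomorphic germs, the Smale invariant and the linking number were computed in \cite{NP,PS}. The relation between multiple points and stable homotopy was developed by Koschorke and Sanderson \cite{KS,Ko}, and we use it in Section~\ref{secK}.

Theorem~\ref{T1} below answers the question in every dimension. The answer is positive except for $n=3$ and $n=8j+1\ge17$. In particular, Ekholm's computation modulo 4 is the best possible from the self intersection alone. Theorem~\ref{T2} identifies the missing information, and Theorem~\ref{T3} uses it to compute $\beta$ in 5-space. Theorem~\ref{T4} extends the description of the obstruction to all dimensions $4k-1$.

\section{Main results}
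\noindent
This section contains the statements of the four theorems and the definitions they need.

\subsection{What the self intersection determines}
An immersion $f\colon S^n\to\R^{n+2}$ is \emph{generic} if it is self-transverse. Write $M_f$ for its set of multiple values and $\wM_f=f^{-1}(M_f)$. The normal bundle of $f$ has a homotopically unique framing $\nu$, so $f$ defines a framed cobordism class $[f]\in\pi_n^s$. By \cite{HM}, \emph{$f$ is regularly homotopic to an embedding if and only if $[f]=0$.}

Let $f$ and $g$ be generic with $\wM_f=\wM_g$, and let $A\supset\wM_f$ be compact. We say that $f$ and $g$ \emph{agree along $A$} if
\begin{itemize}
\item $f=g$ in a neighborhood of $A$, and
\item in some neighborhood of $f(A)$, every loop missing the two images has the same linking number with $f(S^n)$ as with $g(S^n)$.
\end{itemize}
They \emph{have the same self intersection} if they agree along $\wM_f$. Linking numbers are included because $\lambda$ is already one.

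\begin{thm}\label{T1}
Let $n\ge3$, and let $f,g\colon S^n\to\R^{n+2}$ be generic immersions with the same self intersection.
\begin{itemize}
\item[(a)] In all dimensions, $2([f]-[g])=0$.
\item[(b)] Unless $n=3$ or $n=8j+1\ge17$, we have $[f]=[g]$.
\item[(c)] For $n=3$ and for every $n=8j+1\ge17$, there is such a pair with $[f]\ne[g]$.
\end{itemize}
\end{thm}

The set $\wM_f$ is an oriented cycle of codimension two. Call $A\supset\wM_f$ \emph{spanning} if every loop in $S^n-A$ has linking number zero with $\wM_f$. A Seifert hypersurface of $\wM_f$ is an example.

\begin{thm}\label{T2}
For every $n\ge3$, generic immersions $f,g\colon S^n\to\R^{n+2}$ that agree along a spanning set satisfy $[f]=[g]$.
\end{thm}
\noindent
Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{pf12}. Proposition~\ref{recipe} constructs $[f]$ from the data in Theorem~\ref{T2}.

\subsection{Three-spheres in 5-space}
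Let $\Omega(f)\in\Z$ be the Smale invariant and $\lk(f)\in\Z$ the linking invariant of \cite{E1}. As there, the signs are such that $\Omega+\lk\equiv0\pmod3$.

\begin{thm}\label{T3}
Every generic immersion $f\colon S^3\to\R^5$ satisfies
$$\Omega(f)\equiv3\,b(f)+2\lk(f)\pmod{24}.$$
In particular, up to a fixed automorphism of $\Z_8$, Ekholm's invariant $\beta(f)$ equals $b(f)-2\lk(f)$.
\end{thm}
\noindent
Theorem~\ref{T3} is proved in Section~\ref{pf3}.

\emph{The invariant $b$}: Let $F\subset S^3$ be a Seifert surface of the link $\wM_f$. Since $f$ identifies the points of $\partial F$ in pairs, $f(F)$ is a closed surface. In Section~\ref{secpin} we give it a $Pin^-$ structure, using only $f$ near $F$ and linking numbers near $f(F)$. Its Brown invariant is $b(f)\in\Z_8$.

\subsection{Spheres of dimension $4k-1$}
Let $e_\C\colon\pi^s_{4k-1}\to\Q/\Z$ be the complex $e$-invariant.

\begin{thm}\label{T4}
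Every generic immersion $f\colon S^{4k-1}\to\R^{4k+1}$ satisfies
$$e_\C[f]=\frac{L(f)}{2k+1}-\sum_{r=2}^{2k}\td(\Delta_r)\quad\text{in }\Q/\Z.$$
For even $k$, the right hand side vanishes if and only if $f$ is regularly homotopic to an embedding. For odd $k$, it vanishes if and only if $2[f]=0$.
\end{thm}
\noindent
Theorem~\ref{T4} is proved in Section~\ref{pf4}.

\emph{The manifolds $\Delta_r$}: The unordered $r$-tuples of distinct points with a common image form a closed manifold $\Delta_r$ of dimension $n+2-2r$, immersed in $\R^{n+2}$. The framing $\nu$ identifies its normal bundle with the flat bundle associated with the permutation representation $\C^r$ of $\Sigma_r$. Thus $\Delta_r$ is stably complex, and in particular oriented.

\emph{The numbers $\td$}: Having odd dimension, $\Delta_r$ bounds a stably complex manifold $X_r$. Since $B\Sigma_r$ is rationally acyclic, the rational Chern classes of $X_r$ lift canonically to $H^*(X_r,\Delta_r;\Q)$. Let $\td(\Delta_r)$ be the resulting Todd number of $X_r$, modulo $\Z$. It is independent of $X_r$, because the Todd genus of a closed manifold is an integer. By Conner and Floyd \cite{CF}, $\td(\Delta_1)=e_\C[f]$, and we take this as our sign convention.

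\emph{The number $L$}: For $n=2m-1$, shift the oriented curve $\Delta_m$ in the normal direction $(1,\dots,1)\in\C^m$. Its linking number with $f(S^n)$ is $L(f)$. This is the invariant of \cite{E2}.

For $n=8j+3\ge11$, the element of order two missed by Theorem~\ref{T4} is detected by the less explicit Proposition~\ref{recipe}. For $n\equiv0,1\pmod8$ we have no closed numerical formula.

\section{The Smale invariant and framed cobordism}
\noindent
In this section we fix notation and list the homotopy theory that will be used.

\subsection{Framings}
We regard an oriented normal plane bundle as a complex line bundle, and a normal framing $\nu$ as a nowhere zero section. Together, $df$ and $\nu$ give a trivialization $\phi_f$ of $TS^n\oplus\R^2$. Its difference from the standard trivialization is $\Omega(f)\in\pi_n(SO)$, and $[f]=[S^n,\phi_f]=\pm J(\Omega(f))$. Let $\eta$ generate $\pi_1^s=\Z_2$.

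\begin{lma}\label{twist}
Let $Y$ be a closed framed manifold, and let $G$ be a regular fiber of a map $Y\to S^1=SO(2)$. Rotating the framing by this map adds $\eta[G]$ to $[Y]$. The same holds in spin cobordism.
\end{lma}
\begin{proof}
Over $S^1$, the manifold $Y$ is cobordant to the disjoint union of $Y$ with the constant map and $S^1\times G$ with the projection. Here $S^1$ has the bounding framing, which the rotation turns into $\eta$.
\end{proof}

\subsection{Facts from homotopy theory}
Let $\alpha\colon\pi_*^s\to KO_*$ be the unit map. It is multiplicative and factors through spin cobordism. Let $\bJ$ be the fiber of $\psi^3-1$ on 2-complete $KO$, with unit map $\kappa\colon\pi_*^s\to\pi_*\bJ$.

\begin{itemize}
\item[(H1)] The homomorphism $J$ is injective for $n\equiv0,1\pmod8$. For $n=4k-1$ its image is cyclic, and the real $e$-invariant $e_\R$ is injective on it. Also, $e_\C=\pm e_\R$ for even $k$ and $e_\C=\pm2e_\R$ for odd $k$. The map $\kappa$ is injective on the 2-primary part of the image of $J$, and in degree $4k-1$ it is the 2-primary part of $e_\R$. See \cite{Ad} and \cite[Section 8]{Ra}.
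\item[(H2)] For $j\ge1$, we have $\pi_{8j-2}\bJ=0$, the group $\pi_{8j-1}\bJ$ is a cyclic 2-group of order at least 16, and $\alpha$ and $\kappa$ have the same kernel on $\pi^s_{8j+2}$. This follows from the exact sequence defining $\bJ$.
\item[(H3)] For $i>3$, the 2-primary part of $\pi_i(S^3)$ is killed by 4 \cite{Ja}. The group $\pi_{11}(S^3)=\Z_2$ stabilizes to $\{0,\varepsilon\}$. The image of $J$ in $\pi_9^s$ is $\{0,\eta^2\sigma\}$, and $\eta^2\sigma\ne\eta\varepsilon$ \cite[Chapters VI--VII]{To}.
\item[(H4)] For $i\ge1$ there is $x\in\pi_{8i+4}(S^2)$ with $\alpha(x)\ne0$. Indeed, Adams' element $\mu_{8i+1}$ satisfies $\alpha(\eta\mu_{8i+1})\ne0$ \cite{Ad} and desuspends to $S^3$ \cite{Cu}. Compose the desuspension with the Hopf map.
\end{itemize}

\section{Defining functions}
\noindent
In this section we describe the image of an immersion by an equation, and use the equation to compare two immersions.

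\subsection{The functions $s$ and $h$}
Let $f\colon W\to Y$ be a generic codimension two immersion of compact manifolds, with normal framing $\nu$. Assume $H^2(Y;\Z)=0$. Immersions into $\R^{n+2}$ are regarded as immersions into $S^{n+2}$.

Where $r$ sheets meet, their tubular neighborhoods and $\nu$ give complex normal coordinates $z_1,\dots,z_r$. A \emph{defining function} is a map $s\colon Y\to\C$ that is locally a nowhere zero multiple of $z_1\cdots z_r$, with $r=0$ off the image. These local products form a section of a complex line bundle over $Y$. The bundle is trivial, so $s$ exists. Any two choices differ by a nowhere zero factor. Put
$$h=ds(\nu)\colon W\to\C.$$
On the sheet $z_1=0$, the function $h$ is a nowhere zero multiple of $z_2\cdots z_r$. Hence $h^{-1}(0)=\wM_f$. When $Y$ and $W$ are spheres, the winding numbers of $s$ and $h$ along loops are the linking numbers with $f(W)$ and $\wM_f$, respectively.

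The following count is due to Ekholm \cite{E2}.
\begin{lma}\label{count}
Let $Y$ be $D^{2m+2}$ or $S^{2m+1}\times I$, and let $t$ be the algebraic number of $(m+1)$-fold points of $f$. Then the total value of $L$ on the oriented boundary is $(m+1)t$.
\end{lma}
\begin{proof}
Shift the surface of $m$-fold points along $(1,\dots,1)$. The restriction of $s$ to the shifted surface has $m+1$ zeros near each $(m+1)$-fold point, each with the sign of that point, and no other zeros. Its winding number along the boundary is $L$.
\end{proof}

\subsection{Comparing two immersions}\label{seccomp}
\begin{lma}\label{normal}
Suppose that $f$ and $g$ agree along $A$. There is a compact codimension zero neighborhood $T$ of $f(A)$, with $\partial T$ transverse to $f$, such that $U=f^{-1}(T)$ equals $g^{-1}(T)$ and $f=g$ near $U$. Defining functions and framings can be chosen with
$$s_f=s_g\text{ near }T,\qquad\nu_f=\nu_g\text{ near }U,\qquad h_f=h_g\text{ on }S^n.$$
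\end{lma}
\begin{proof}
Since $A$ contains all double points, $f^{-1}f(A)=A=g^{-1}g(A)$. So any small $T$ with transverse boundary has the first properties.

Near $T$, the quotient $s_g/s_f$ extends to a nowhere zero function. Every loop there can be moved off the image, so the hypothesis on linking numbers shows that this function has a logarithm. Extend the logarithm over $S^{n+2}$ and rescale $s_g$ to obtain $s_f=s_g$ near $T$.

Now $h_f/h_g$ equals $\nu_f/\nu_g$ near $U$, and is nowhere zero outside $U$. It is thus a nowhere zero function on $S^n$. Multiply $\nu_g$ by it.
\end{proof}

Write $h=h_f$, $C=S^{n+2}-\inr T$ and $E=S^n-\inr U$. After multiplying the defining functions by a generic constant, we may assume that the positive real ray satisfies all transversality conditions needed below. In particular, $F=\{x\in E:h(x)>0\}$ is a cooriented hypersurface with boundary in $\partial E$.

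Let $\phi$ and $\phi'$ be trivializations of $TS^n\oplus\R^2$ that coincide on $U$. Frame the double of $E$ by $\phi$ on one half and $\phi'$ on the other. Cutting and pasting shows that it represents $[S^n,\phi]-[S^n,\phi']$. It contains the double $G$ of $F$ as a framed hypersurface. Let $Y^h$ be the double of $E$ with its framing rotated in the summand $\R^2$ by $|h|/h$. By Lemma~\ref{twist},
\begin{equation}\label{basic}
[Y^h]=[S^n,\phi]-[S^n,\phi']+\eta[G].
\end{equation}

\begin{lma}\label{diff}
If $\phi=\phi_f$ and $\phi'=\phi_g$, then $[f]-[g]=\eta[G]$, and $[G]$ is the stable class of an element of $\pi_{n+3}(S^4)$.
\end{lma}
\begin{proof}
Consider $C\times I\subset S^{n+2}\times I\subset\R^{n+3}$, and let $Z$ be its boundary with corners rounded. The functions $s_f$ on $C\times0$ and $s_g$ on $C\times1$ fit together to a function $s$ on $Z$. Its zero set is transverse and equals
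$$f(E)\times0\ \cup\ f(\partial E)\times I\ \cup\ g(E)\times1,$$
which is the double of $E$. The normal framing given by $ds$ is $\nu/h$, so this framed manifold is $Y^h$. It bounds the framed manifold $s^{-1}[0,\infty)$. The first claim now follows from \eqref{basic}.

The manifold $G$ is embedded in $\R^{n+3}$ with codimension four. Its stable framing is given by its normal in the double of $E$, the framing $\nu$, and the normal of $Z$. This proves the second claim.
\end{proof}

\begin{lma}\label{Gzero}
Let $\phi,\phi'$ be arbitrary trivializations that coincide on $U$.
\begin{itemize}
\item[(a)] If $A$ is spanning, then $[G]=0$.
\item[(b)] If $n=4k-1\ge7$, then $\kappa[G]=0$.
\end{itemize}
\end{lma}
\begin{proof}
(a) The map $h/|h|$ is null-homotopic on $E$, and hence on the double of $E$. So its fiber $G$ bounds.

(b) For $n\equiv7\pmod8$ this is immediate from (H2). Let $n=8j+3$ with $j\ge1$. By (H2) it suffices to prove $\alpha[G]=0$.

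The ratio of $\phi$ and $\phi'$ is a map $S^n\to GL^+(n+2)$ equal to $1$ on $U$. Lift it to the double cover. The lift equals $+1$ on a union $U_+$ of components of $U$, and $-1$ on the rest $U_-$. Put $H=\partial U_-$. As a spin manifold, $G$ is obtained from the bounding double of $F$ by changing the spin structure along $F\cap H$. Lemma~\ref{twist} gives
$$\alpha[G]=\eta\,\alpha[F\cap H].$$

By the Mayer--Vietoris sequence and $H^2(S^n)=0$, the map $h/|h|$ on $E$ is homotopic to a product $h_+h_-$, where $h_\pm$ maps $S^n-\inr U_\pm$ to $S^1$. Frame $H$ by $\phi$, and consider the class of $(h_+,h_-)\colon H\to S^1\times S^1$ in
$$\Omega^{\rm fr}_{n-1}(S^1\times S^1)=\pi^s_{n-1}\oplus\pi^s_{n-2}\oplus\pi^s_{n-2}\oplus\pi^s_{n-3}.$$
The pair $(H,h_+)$ bounds $U_-$, and $(H,h_-)$ bounds $S^n-\inr U_-$. Hence the first three components vanish. The class is therefore represented by the projection $S^1\times S^1\times X\to S^1\times S^1$, with the product framing, for some framed manifold $X$ of dimension $8j$.

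Since $[F\cap H]$ is the class of a fiber of $h_+h_-$, it is the product of $[X]$ and an element of $\pi_1^s$. Finally $\alpha[X]=0$, because $\pi^s_{8j}$ is finite and $KO_{8j}=\Z$.
\end{proof}

The last step is the only one that fails for $n=3$.

\subsection{Constructing the obstruction}
Keep the notation above, with $g=f$, and put $V=\partial T\cap s^{-1}[0,\infty)$. Let $\phi$ be any trivialization equal to $\phi_f$ on $U$. Let $N_\phi=E\cup V$, where $E$ is framed by $\phi$ rotated by $|h|/h$, and $V$ is framed as a hypersurface in $\partial T\subset S^{n+2}$. By Lemma~\ref{normal}, immersions that agree along $A$ give the same input to this construction. For $n=3$, the underlying manifold is one of the nearby 3-manifolds of Pint\'er and Terpai \cite{PT}.

\begin{prp}\label{recipe}
If $A$ is spanning, then $[f]=[S^n,\phi]-[N_\phi]$. If $n=4k-1\ge7$, the two sides have the same real $e$-invariant already for $A=\wM_f$.
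\end{prp}
\begin{proof}
The manifold $N_{\phi_f}$ bounds $C\cap s^{-1}[0,\infty)$. Also, $[N_{\phi_f}]-[N_\phi]$ is the class $[Y^h]$ formed from $\phi_f$ and $\phi$. By \eqref{basic}, $[f]=[S^n,\phi]-[N_\phi]+\eta[G]$. Apply Lemma~\ref{Gzero} and (H1).
\end{proof}

\section{Pin structures on Seifert surfaces}\label{secpin}
\noindent
In this section we define $b$ and study its behavior under cobordism. For $Pin^-$ structures, their $\Z_4$-valued quadratic functions and the Brown invariant, we refer to \cite{KT}.

\subsection{The pin structure}
Let $f\colon W^3\to Y=S^5$ be a generic framed immersion. The function $h$ vanishes transversally along the link $\wM_f$. For generic $\nu$, the set $F=h^{-1}[0,\infty)$ is a Seifert surface of this link.

When $W=S^3$, every Seifert surface arises in this way up to isotopy. Indeed, it can be made to agree with $F$ near the link. The Pontryagin--Thom construction then presents it by a nowhere zero multiple of $h$, and we rescale $\nu$ accordingly.

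Let $\widehat F=f(F)$, with the corner along $M_f$ smoothed. Let $p,p'$ be the preimages of a point of $M_f$. On the normal space of $M_f$, use the coordinates $(z,w)$ given by the framing, where $w=0$ is the sheet through $p$ and $z=0$ is the sheet through $p'$. Up to adding vectors tangent to the respective sheets,
$$\nu(p)=\partial_w,\qquad\nu(p')=\partial_z.$$
To leading order $s=\gamma zw$, with $\gamma\ne0$. So $h=\gamma z$ near $p$ and $h=\gamma w$ near $p'$, to leading order. The inward normals of $\partial F$ in $F$ are therefore
$$u=\gamma^{-1}\partial_z,\qquad u'=\gamma^{-1}\partial_w,$$
and $F$ is cooriented in $W$ by $iu$ and $iu'$.

In $T\widehat F$, the vector $u$ is glued to $-u'$. Let $\ell$ be the line bundle over $\widehat F$ obtained from the normal line of $F$ by gluing $iu$ to $-iu'$. Away from $M_f$, the maps $df$ and $\nu$ give an isomorphism
\begin{equation}\label{iso}
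T\widehat F\oplus\ell\oplus\C\cong TY|_{\widehat F}.
\end{equation}

The complex frames $(u,\nu(p))$ and $(-u',\nu(p'))$ both have determinant $\gamma^{-1}$. We extend \eqref{iso} across $M_f$ by joining them with a path of frames of that determinant. Exchanging $p$ and $p'$ reverses such a path and negates its first vector, in agreement with the gluing. So the space of choices does not depend on the order of $p$ and $p'$. It is homotopy equivalent to $\Omega SL_2(\C)$, which is simply connected. The paths can therefore be chosen continuously along $M_f$, uniquely up to homotopy.

By \eqref{iso}, the orientation of $Y$ identifies $\ell$ with $\det T\widehat F$. The spin structure of $Y$ then gives a spin structure on $T\widehat F\oplus\det T\widehat F$, that is, a $Pin^-$ structure on $\widehat F$. Let $b(f)\in\Z_8$ be its Brown invariant. The overall sign convention is fixed in Section~\ref{pf3}.

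Inside $F$, this structure is induced by the spin structure of $W$. Thus for $W=S^3$, the quadratic function $q$ on curves in $F$ is twice the Seifert self-linking number, modulo 4.

The invariant $\lk$ of \cite{E1} is the winding number of $s$ along $M_f$ shifted by $u+u'$, where $s$ has the argument of $\gamma^{-1}$. For $L$ the argument is that of $\gamma$. We recover the relation $\lk=-L$ of \cite{PS}.

\subsection{Cobordism}
\begin{prp}\label{cob}
There are constants $a\in\Z_8$ and $c=\pm2$ such that $b(f)=a\,\Omega(f)+c\lk(f)$ for all generic $f\colon S^3\to\R^5$.
\end{prp}
\begin{proof}
Take a generic framed cobordism of immersions in $S^5\times I$, with a defining function, and remove small balls around its triple points. The construction above applies to what remains, one dimension higher. The double set is now a surface, and the choice of paths extends over it from the boundary because $\Omega SL_2(\C)$ is simply connected. We obtain a $Pin^-$ cobordism.

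Product cobordisms show that $b$ depends only on $f$ and the homotopy class of $\nu$, and that it changes sign when $S^5$ is reversed. In general, $b$ changes by $t\,b_0$. Here $t$ is the algebraic number of triple points, and $b_0$ is the value of $b$ on the link of $z_1z_2z_3=0$ in $S^5\subset\C^3$.

On the sphere $z_3=0$ of this link we have $h=z_1z_2$, so $F$ is a Hopf band there. The three bands are glued cyclically, and each gluing reverses orientation. Hence $\widehat F$ is a Klein bottle. The core of a band has self-linking $\pm1$, so $q=2$ on it. Its class is $x+y$, where $x,y$ are the two disjoint one-sided classes. Thus $q(x)=q(y)=\pm1$ and $b_0=\pm2$.

By Lemma~\ref{count}, $L$ changes by $3t$. Therefore $b-3b_0L\in\Z_8$ is a cobordism invariant. It is additive under disjoint union, so it is a homomorphism on $\pi_3^s$. On immersed spheres it is then a multiple of $\Omega$.
\end{proof}

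\section{Multiple points and $K$-theory}\label{secK}
\noindent
In this section we prove the identity behind Theorem~\ref{T4}.

\subsection{The classifying space}
Let $\Gamma$ be the space of finite configurations in $\R^\infty$ with labels in $S^2=\C P^1$, where a point is deleted when its label reaches $\infty$. Let $\Gamma_t$ consist of the configurations with at most $t$ points. The quotient $D_r=\Gamma_r/\Gamma_{r-1}$ is the Thom space of the permutation bundle $\C^r$ over $B\Sigma_r$. Summing over $r$-element subconfigurations defines stable maps $j_r\colon\Gamma\to D_r$.

We use two standard facts \cite{KS,Sn}.
\begin{itemize}
\item The maps $j_1,\dots,j_t$ form a stable equivalence $\Gamma_t\simeq D_1\vee\dots\vee D_t$.
\item The space $\Gamma$ classifies framed codimension two immersions up to cobordism, a point being sent to the nearby sheets labeled by their normal coordinates. Composition with $j_r$ gives the Pontryagin--Thom map of $\Delta_r$.
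\end{itemize}

\subsection{A line bundle}
Trivialize the fiber of $\cO(1)\to\C P^1$ at $\infty$. Let $\cL$ be the line bundle over $\Gamma$ whose fiber is the tensor product of the fibers of $\cO(1)$ at the labels. Let $\theta_r\in\widetilde K(D_r)$ be the Thom class given by the Koszul resolution of the zero section. This is the Thom class that yields the Todd genus.

\begin{lma}\label{Kid}
In $\widetilde K(\Gamma_t)$ we have $\cL-1=\sum_{r=1}^tj_r^*\theta_r$.
\end{lma}
\begin{proof}
For $d\le t$, let $B_d$ be the space of $d$ distinct labeled points, with no deletions. It is the Borel construction of the action of $\Sigma_d$ on $(\C P^1)^d$, and it maps naturally to $\Gamma_d$.

These maps together detect $\widetilde K(\Gamma_t)$. To see this, write a nonzero class as $\sum j_r^*a_r$, and let $d$ be minimal with $a_d\ne0$. Its pullback to $B_d$ is the pullback of $a_d$ under $B_d\to D_d$. Integration along the fibers of $B_d\to B\Sigma_d$ takes this to the image of $a_d$ under the Thom isomorphism, which is nonzero.

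It remains to check the identity on $B_d$, and we may do so in the equivariant $K$-theory of $(\C P^1)^d$. There $\cL$ is the external power $\cO(1)^{\boxtimes d}$. For $I\subset\{1,\dots,d\}$, let $Z_I$ be the submanifold where the coordinates indexed by $I$ vanish. The class $j_r^*\theta_r$ is the sum of the Thom classes of the $Z_I$ with $|I|=r$. By the Koszul resolution, it is the class of the equivariant sheaf $\bigoplus_{|I|=r}\cO_{Z_I}$.

The exact sequence $0\to\cO\to\cO(1)\to\cO_{\{0\}}\to0$ gives an equivariant filtration of $\cO(1)^{\boxtimes d}$. Its successive quotients are precisely these sheaves, for $r=0,\dots,d$.
\end{proof}

\section{Special immersions}
\noindent
In this section we construct the pairs required by Theorem~\ref{T1}(c). The first construction uses Theorem~\ref{T3}, whose proof does not depend on it.

\subsection{Dimension three}
We use the immersions $f_m\colon S^3\to\R^5$, $m\in\frac12\Z$, of \cite[Section 8.3]{E1}. They have one double circle, whose preimage is the torus link of type $(2m,2)$, and
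\begin{equation}\label{fm}
\Omega(f_m)=-2m,\qquad\lk(f_m)=-4m.
\end{equation}

\begin{prp}\label{ex3}
There is a generic immersion $g$ with the same self intersection as $f=f_1$ and with $\Omega(g)-\Omega(f)\equiv12\pmod{24}$.
\end{prp}
\begin{proof}
By \eqref{fm} and Theorem~\ref{T3}, $b(f)=2$. The image of $f$ is $S^3$ with two circles $c_1$ and $c_2$ identified. Let $P$ be a regular neighborhood of it. Take two copies of $S^3$, and glue $c_1$ in each copy to $c_2$ in the other. This double cover of $f(S^3)$ defines a class $\omega\in H^1(P;\Z_2)$. It vanishes on $M_f$ and restricts to $w_1(\widehat F)$ on $\widehat F$.

Change the spin structure of $P$ by $\omega$. We claim that $P$ embeds in $S^5$ so as to induce the new spin structure, and so that $s|_P$ extends without further zeros.

The pair $(\partial P,s/|s|)$ vanishes in $\Omega_4^{\rm Spin}(S^1)=\Omega_4^{\rm Spin}\oplus\Omega_3^{\rm Spin}$, since $\partial P$ bounds $P$ and $\Omega_3^{\rm Spin}=0$. So there is a closed spin manifold $X=P\cup C'$ over which $s$ extends, with no zeros in $C'$. By surgery in $C'$ we arrange that $C'$ is connected and that $s/|s|$ induces an isomorphism $\pi_1C'\to\Z$. Then $\pi_1(X-f(S^3))$ is generated by a meridian, and so $X$ is simply connected.

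Every closed oriented surface in $X$ has intersection number zero with $f(S^3)=s^{-1}(0)$. After tubing away intersection points, it lies in $C'$. Since $\pi_1C'=\Z$, every class in $H_2(C')$ is spherical. Thus every class in $H_2(X)$ is represented by an embedded sphere in $C'$, and its normal bundle is trivial because $X$ is spin. Surgery on such a sphere preserves all the properties obtained so far.

By \cite[Section 5]{KM}, a suitable sequence of these surgeries kills $H_2(X)$; the argument there depends only on the homology classes of the spheres. The result is a homotopy 5-sphere, hence diffeomorphic to $S^5$ \cite{S2}. This proves the claim.

Let $\Psi\colon P\to S^5$ be the resulting orientation preserving embedding. On a tubular neighborhood $S^1\times D^4$ of $M_f$ it induces the original spin structure. After an isotopy it is therefore the identity there. Put $g=\Psi\circ f$.

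The function $s\circ\Psi^{-1}$ extends to a defining function of $g$. Hence $f$ and $g$ have the same self intersection, and $\lk(g)=\lk(f)$. They also have the same surface $\widehat F$, with $Pin^-$ structures differing by $w_1(\widehat F)$. This change replaces $q$ by $-q$, so $b(g)=-2$. Apply Theorem~\ref{T3}.
\end{proof}

\subsection{Dimensions $8j+1$}
\begin{prp}\label{ex17}
For $n=8j+1\ge17$, there are generic immersions $f,g\colon S^n\to\R^{n+2}$ with the same self intersection and with $\Omega(f)\ne\Omega(g)$.
\end{prp}
\begin{proof}
Put $d=n-7\ge10$. By (H4), choose $x\in\pi_{d+2}(S^2)$ with $\alpha(x)\ne0$. Represent it by a normally framed manifold $X^d\subset\inr D^{d+2}$. Let $B=D^{d+2}\times D^7\subset\R^{n+2}$.

Regard $X$ also as a framed submanifold of $\R^{d+2}\times\R^5\subset S^n$. Its tubular neighborhood is $X\times D^7$, and the collapse map $\pi\colon S^n\to S^7$ is the five-fold suspension of $x$.

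The inclusion $X\times D^7\to B$, with its normal framing, trivializes $TS^n\oplus\R^2$ over $X\times D^7$. This trivialization differs from the standard one by an exchange of two trivial planes, so it extends over $S^n$. Moreover, $\R^{n+2}-B$ is $n$-connected. Prolong the inclusion slightly beyond $X\times\partial D^7$, and apply the relative form of Hirsch's theorem \cite{Hi} with target $\R^{n+2}-B$. This extends the inclusion to a generic immersion $f\colon S^n\to\R^{n+2}$ with $f^{-1}(B)=X\times D^7$.

Let $\rho\colon D^7\to SO(d+2)$ equal $1$ near the boundary and generate $\pi_7(SO(d+2))=\pi_7(SO)$. Define
$$g(p,y)=(\rho(y)p,\,y)\quad\text{on }X\times D^7,$$
and let $g=f$ elsewhere. Neither map has double points in $B$, and the difference of their images is a cycle in the ball $B$. So they have the same self intersection.

The derivative of $(p,y)\mapsto(\rho(y)p,y)$ is block triangular with diagonal blocks $\rho(y)$ and $1$. Hence $\Omega(g)-\Omega(f)=\pm[\rho\circ\pi]$. Under the identification $\pi_i(SO)=\widetilde{KO}(S^{i+1})$, this is the product of $\alpha(x)$ with the Bott generator of $\widetilde{KO}(S^8)$. It is nonzero by periodicity.
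\end{proof}

\section{Proofs}
\noindent
We now prove the four theorems.

\subsection{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{pf12}
By Lemma~\ref{diff}, $[f]-[g]=\eta[G]$. Theorem~\ref{T2} follows from Lemma~\ref{Gzero}(a), and Theorem~\ref{T1}(a) follows from $2\eta=0$. Part (c) follows from Propositions~\ref{ex3} and~\ref{ex17}, together with (H1).

For part (b) we may assume $n\equiv0,1,3,7\pmod8$, since otherwise $\pi_n(SO)=0$. The element $\eta[G]$ lies in the image of $J$ and is killed by 2. By (H1), it vanishes if $\kappa(\eta[G])=0$. For $n\equiv3\pmod4$, $n\ge7$, this holds by Lemma~\ref{Gzero}(b).

There remain $n\equiv0\pmod8$ and $n=9$. The Hopf fibration $S^7\to S^4$ splits $\pi_{n+3}(S^4)$ as the sum of the suspension of $\pi_{n+2}(S^3)$ and the image of $\pi_{n+3}(S^7)$. Stably, the second summand consists of multiples of an element of $\pi_3^s$. These are killed by $\eta$, since $\pi_4^s=0$. By Lemma~\ref{diff}, it follows that
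$$[f]-[g]=\eta y,\quad\text{where $y$ is the stable class of an element of }\pi_{n+2}(S^3).$$

Let $n\equiv0\pmod8$. By (H2) and (H3), $\kappa(y)$ is killed by 4 in a cyclic 2-group of order at least 16. So it is divisible by 2, and $\kappa(\eta y)=0$.

Let $n=9$. By (H3), $\eta y$ lies in both $\{0,\eta\varepsilon\}$ and $\{0,\eta^2\sigma\}$, so it is zero.\qed

\subsection{Proof of Theorem~\ref{T3}}\label{pf3}
We determine the constants of Proposition~\ref{cob} from two examples. In both, $\wM_f$ is an unknot. We may then take $F$ to be a disk, so that $\widehat F=\R P^2$ and $b=\pm1$.

The first example is $f_{-1/2}$, for which $\Omega=1$ and $\lk=2$ by \eqref{fm}. Fix the sign convention for the Brown invariant by $b(f_{-1/2})=-1$. Then $-1=a+4$ in $\Z_8$, so $a=3$.

The second is the link of the complex Whitney umbrella $(x,y)\mapsto(x,y^2,xy)$. It has $|\Omega|=1$ by \cite{NP}, and $|\lk|=1$ by \cite{NP,PS}. Since $\Omega+\lk\equiv0\pmod3$, the two signs are opposite. Hence $3-c=\pm1$ in $\Z_8$, which forces $c=2$.

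Thus $b=3\Omega+2\lk$ in $\Z_8$, or equivalently $\Omega\equiv3b+2\lk\pmod8$. The same congruence holds modulo 3, because $\Omega\equiv-\lk\pmod3$.

Finally, $b-2\lk=3\Omega$ and $\beta$ are both epimorphisms from the infinite cyclic group of regular homotopy classes onto $\Z_8$. They therefore differ by an automorphism.\qed

\subsection{Proof of Theorem~\ref{T4}}\label{pf4}
Put $m=2k$, and choose $N\ge1$ with $N[f]=0$. Then $N$ copies of $f$, placed in disjoint balls in $S^{2m+1}$, bound a generic framed immersion $W\to D^{2m+2}$. The classifying maps of $f$ and $W$ combine to a map
$$\varphi\colon P_N=S^{2m+1}\cup_Ne^{2m+2}\to\Gamma.$$
The collapse onto the top cell identifies $\widetilde K(P_N)$ with $\Z_N$. Since $H^2(P_N)=0$, the bundle $\varphi^*\cL$ is trivial. By Lemma~\ref{Kid},
\begin{equation}\label{sum}
\sum_{r\ge1}\varphi^*j_r^*\theta_r=0\quad\text{in }\Z_N.
\end{equation}

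Let $W_r$ be the $r$-fold point manifold of $W$, so that $\partial W_r=N\Delta_r$. Suppose $r\le m$, and let $X_r$ be a stably complex manifold bounded by $\Delta_r$. It gives a null-homotopy of the stable map $P_N\to D_r\to MU(r)$ on the bottom cell. The resulting map on the top cell corresponds to the closed manifold $W_r\cup(-NX_r)$. So the $r$th term of \eqref{sum} is the Todd genus of this manifold.

The stable tangent bundle of $W_r$ comes from $B\Sigma_r$, so $W_r$ contributes nothing to the Todd genus. The $r$th term is therefore $-N\td(\Delta_r)$.

The term with $r=m+1$ is the algebraic number $t$ of $(m+1)$-fold points of $W$, and the later terms vanish. By Lemma~\ref{count}, $(m+1)t=NL(f)$. Dividing \eqref{sum} by $N$ gives
$$\sum_{r=1}^{m}\td(\Delta_r)=\frac tN=\frac{L(f)}{m+1}\quad\text{in }\Q/\Z.$$
Since $\td(\Delta_1)=e_\C[f]$, this is the stated formula. The last two assertions follow from (H1).\qed

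\end{document}
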